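\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tP}{\widetilde{P}}

\title{Uniqueness of Equilibrium in Kyle's Model\\ with Several Informed Traders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Kyle's one-period model, informed traders submit orders, noise is added, and the price is the posterior mean of the asset value given the total order. With Gaussian information there is exactly one linear equilibrium. For a single insider and independent noise, Monteiro and Tourky recently excluded all nonlinear equilibria. We prove what appears to be the first such theorem with competing insiders. The linear equilibrium is the only one, in pure or mixed strategies, for any number of traders with independent signals, and more generally under an explicit bound on the correlations between signals. This covers any number of traders who observe the value with independent errors of equal variance, provided their pooled signals explain at most half of its variance. We also prove uniqueness for one insider who has a signal about the noise, at every level of precision short of perfect. The proofs regard the price as a denoiser. An orthogonal decomposition at the posterior mean splits the nonlinearity of the price into one term per trader, and a monotone transport map bounds each term. Strongly correlated traders are not covered.
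\end{abstract}

\section{Introduction}

Consider a market for one asset with unknown value $V$. Trader $i\in\{1,\dots,N\}$ observes a signal $S_i\in\R^{d_i}$ and orders $X_i=x_i(S_i)$ units. Noise traders order $U$ units. A market maker sees the total order $Y$, and possibly a signal $S_0$, and sets the price $P$:
\begin{equation}\label{eq:model}
Y=X_1+\dots+X_N+U,\qquad P=p(Y,S_0)=\E[V\mid Y,S_0].
\end{equation}
The variables $V,U,S_0,\dots,S_N$ are centered and jointly Gaussian. Each trader maximizes the expected value of $X_i(V-P)$, taking the function $p$ and the other strategies as given. Kyle \cite{Kyle} introduced the case $N=1$, and the general form is that of Lambert, Ostrovsky and Panov \cite{LOP}. In the following standard instances there is no signal $S_0$.

\begin{example}[Independent information]\label{ex:ind}
The value is $V=S_1+\dots+S_N$, where $S_1,\dots,S_N,U$ are independent scalars with positive variances. This is the uncorrelated case of the static version of \cite{FV,BCW}.
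\end{example}

\begin{example}[Noisy observations of the value]\label{ex:AP}
Here $\Var(V)=1$ and $S_i=V+\varepsilon_i$, where $V,U,\varepsilon_1,\dots,\varepsilon_N$ are independent and $\Var(\varepsilon_i)=\nu>0$. See \cite{AP}.
\end{example}

\begin{example}[Information about the noise]\label{ex:RV}
A single trader observes $V$ and a signal about $U$. A useless signal gives Kyle's model. A perfect one gives the model of Rochet and Vila \cite{RV}.
\end{example}

If all strategies are linear, then $(V,Y)$ is Gaussian, the price is linear, and the best responses are linear again. This produces exactly one linear equilibrium \cite{LOP}, and the predictions drawn from these models refer to it. The calculation says nothing about nonlinear strategies, for which the posterior mean has no closed form. Even for Kyle's original one-period model, uniqueness was proved only in 2026 \cite{MT}. We ask three questions.

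\begin{enumerate}
\item[\textbf{Q1.}] Is the linear equilibrium the only one when several insiders compete?
\item[\textbf{Q2.}] Does uniqueness survive correlation between their signals?
\item[\textbf{Q3.}] Does it survive when an insider knows something about the noise?
\end{enumerate}

\textbf{Theorem}~\ref{thm:main} answers Q1 positively for independent signals, and Q2 positively in an explicit range of correlations. It applies to all of Example~\ref{ex:ind}, and to Example~\ref{ex:AP} whenever $\nu\ge N$. \textbf{Theorem}~\ref{thm:noise} answers Q3 positively for every imperfect signal in Example~\ref{ex:RV}. Our answer to Q2 is partial, since strongly correlated signals remain out of reach.

Our approach resembles the treatment of denoising by Garc\'ia Trillos and Sen \cite{GTS}. They first split a quadratic risk orthogonally at the posterior mean, and then recognize what remains as an optimal transport problem, solved by a monotone map. Our argument has two similar steps.

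The price in \eqref{eq:model} is the Bayes denoiser of $V$. Its orthogonality to $V-P$ gives an exact formula for the squared distance $\Delta$ between $P$ and the linear functions of the signals and the noise (Lemma~\ref{lem:identity}). The formula has one term per trader. We bound each term by transporting that trader's signal monotonically to the signed square root of her expected profit (Proposition~\ref{prop:transport}).

With correlated signals this square root need not be monotone, and the first-order conditions do not stop it from falling steeply on a small set. We use the global optimality of the orders to construct a monotone substitute. The cost of the substitution is bounded by a fraction of $\Delta$ itself, which forces $\Delta=0$.

\subsection{Previous works}

Competition between insiders was studied in \cite{AP,HS,FV,BCW}, and for general Gaussian information in \cite{LOP}. These papers analyze linear equilibria. Choi and Larsen \cite{CL} recently proved existence in discrete-time models with several insiders.

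For one insider and independent noise, Boulatov, Kyle and Livdan \cite{BKL} introduced a complex-analytic approach to uniqueness, which McLennan, Monteiro and Tourky \cite{MMT} developed further. The question was settled by Monteiro and Tourky \cite{MT}, whose paper is the closest to ours. As we understand it, their proof shows that the expected loss of the noise traders attains an upper bound valid for all strategies. That idea is theirs, and our argument reduces to a comparison of this kind in their setting. What we add is the decomposition across traders, the transport inequality that tolerates correlation, and the treatment of information about the noise. Rochet and Vila \cite{RV} proved uniqueness for an insider who observes the noise exactly.

Optimal transport has been used for other questions about insider trading in \cite{BCEL,KX}. The two-step description of constrained denoisers also appears in \cite{FMM}. Our method resembles that of \cite{GTS}, but our proofs do not rely on the theorems of any of these papers.

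\subsection{Outline}

Section~\ref{sec:several} states the result for several traders, and Section~\ref{sec:noise} the result on information about the noise. They are proved in Sections~\ref{sec:proofs1} and~\ref{sec:proofs2}. Section~\ref{sec:discussion} lists what remains open. Appendix~\ref{app:linear} derives the linear equilibrium.

\section{Several informed traders}\label{sec:several}

\subsection{Preliminaries}

Write $Z=(S_0,S_1,\dots,S_N,U)$, where $S_0$ may be absent. For $i\ge1$, let $T_i$ be the vector obtained by deleting $S_i$ from $Z$. Given strategies and a pricing rule, the expected gain per unit of trader $i$, when she orders $x$ after seeing $s$, is
\[
\Phi_i(x,s):=\E\Big[V-p\Big(x+\sum_{j\ne i}X_j+U,\;S_0\Big)\,\Big|\,S_i=s\Big].
\]
We compute this from the Gaussian conditional law given $S_i=s$. The proof of Lemma~\ref{lem:foc} shows that it is finite for all $(x,s)$ whenever \eqref{eq:model} holds.

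\begin{defn}[Equilibrium]\label{def:eq}
An equilibrium consists of Borel functions $x_1,\dots,x_N,p$ such that \eqref{eq:model} holds almost surely and, for each $i\ge1$:
\begin{enumerate}
\item[(i)] the profit $X_i(V-P)$ is integrable;
\item[(ii)] for a.e.\ $s$, the order $x_i(s)$ maximizes $x\mapsto x\,\Phi_i(x,s)$ over $\R$.
\end{enumerate}
Equilibria that agree almost everywhere are identified.
\end{defn}

No continuity, monotonicity or growth condition is imposed on strategies or prices. We make the following assumptions.

\begin{assumption}\label{as:nondeg}
The covariance matrix of $Z$ is invertible, and $\Cov(V-\E[V\mid S_0],S_i)\neq0$ for some $i\ge1$.
\end{assumption}

Let $\kappa_i\in[0,1)$ be the largest correlation between a linear function of $S_i$ and a linear function of $T_i$, and set
\[
\rho_i^2:=\frac{\kappa_i^2}{1-\kappa_i^2}.
\]

\begin{assumption}\label{as:corr}
The variables $S_0,S_1,\dots,S_N,U$ can be divided into mutually independent groups (possibly just one) so that, in every group $\mathcal G$,
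\[
\sum_{i\ge1:\ S_i\in\mathcal G}\rho_i^2<\frac12 .
\]
\end{assumption}

\begin{remark}[On the assumptions]
The second part of Assumption~\ref{as:nondeg} says that some trader has information that the market maker lacks. Assumption~\ref{as:corr} does not involve $V$. It places no restriction on the number of traders, the dimensions of their signals, or their relative precision.
\end{remark}

\subsection{Uniqueness of equilibrium}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:nondeg} and~\ref{as:corr} there is exactly one equilibrium. Its strategies and its pricing rule are linear.
\end{theorem}

\begin{remark}[Mixed strategies]
A mixed strategy is a pure strategy for the signal $(S_i,\eta_i)$, where $\eta_i$ is an additional independent normal variable. This enlargement preserves both assumptions, and the original linear equilibrium remains an equilibrium. The theorem therefore also excludes all other equilibria in mixed strategies.
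\end{remark}

\begin{corollary}\label{cor:examples}
The linear equilibrium is the only equilibrium in each of the following cases.
\begin{enumerate}
\item[(a)] Example~\ref{ex:ind}, for every $N$ and all variances. Here $P=\lambda Y$ and $X_i=S_i/(2\lambda)$, with $\lambda=\frac12\sqrt{\Var(V)/\Var(U)}$.
\item[(b)] Under Assumption~\ref{as:nondeg} and with no $S_0$: two traders whose scalar signals are independent of $U$ and have correlation less than $1/\sqrt5$ in absolute value.
\item[(c)] Example~\ref{ex:AP}, for every $N$, whenever $\Var(\E[V\mid S_1,\dots,S_N])\le\frac12$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) all $\rho_i$ vanish, and the stated functions are checked directly to form an equilibrium. In (b), $2\kappa^2/(1-\kappa^2)<1/2$ is equivalent to $\kappa^2<1/5$. In (c) the explained variance is $N/(N+\nu)$, so the condition reads $\nu\ge N$. Also $\Var(S_i\mid T_i)=\nu+\nu/(\nu+N-1)$, which gives
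\[
\sum_i\rho_i^2=\frac{N(N-1)}{\nu(\nu+N)}\le\frac{N-1}{2N}<\frac12. \qedhere
\]
\end{proof}

\section{An insider with information about the noise}\label{sec:noise}

Theorem~\ref{thm:main} allows signals to be correlated with $U$, but only moderately. For a single trader with separate information about the value and about the noise, no bound on that correlation is needed.

\begin{theorem}\label{thm:noise}
Let $N=1$, with no signal $S_0$, and let Assumption~\ref{as:nondeg} hold. Suppose that $S_1=(S',S'')$, where $(V,S')$ is independent of $(U,S'')$. Then there is exactly one equilibrium:
\[
P=\lambda Y,\qquad X_1=\frac{\E[V-\lambda U\mid S_1]}{2\lambda},\qquad \lambda=\frac{\sigma}{\sqrt{\tau^2+4\tau_0^2}},
\]
where $\sigma^2=\Var(\E[V\mid S_1])$, $\tau^2=\Var(\E[U\mid S_1])$ and $\tau_0^2=\Var(U\mid S_1)$.
\end{theorem}

\begin{remark}[The two endpoints]
The case $\tau=0$ is the model of \cite{MT}, and the excluded limit $\tau_0=0$ is the Gaussian case of \cite{RV}. The theorem covers every model between them.
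\end{remark}

\section{Proofs of the results of Section~\ref{sec:several}}\label{sec:proofs1}

Orders and prices are functions of $Z$, so an equilibrium remains one when $V$ is replaced by $\E[V\mid Z]$. We may thus assume that $V$ is a linear function of $Z$. After a change of coordinates, $\Cov(S_i)=I$ for each $i$.

Fix an equilibrium. The price is centered and square integrable. Project it onto the linear functions of $Z$, and write
\begin{equation}\label{eq:decomp}
P=\lambda U+\sum_{j=0}^N\alpha_j\cdot S_j+\tP,\qquad \E[\tP Z]=0,\qquad \Delta:=\E[\tP^2].
\end{equation}
Our goal is to show that $\Delta=0$. Set $R:=V-P$ and, for $i\ge1$,
\begin{gather*}
m_i:=\E[RS_i],\qquad k_i:=m_i+\alpha_i,\\
\pi_i(s):=x_i(s)\,\Phi_i(x_i(s),s),\qquad Q_i(s):=-\partial_x\Phi_i(x_i(s),s).
\end{gather*}
Thus $\pi_i$ is the expected profit and $Q_i$ the expected price impact. We also write $\pi_i,Q_i$ for their values at $S_i$. Only Assumption~\ref{as:nondeg} is used before Section~\ref{sec:conclusion}.

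\subsection{The decomposition at the posterior mean}

Write $T_i=A_iS_i+T_i^\circ$, where $T_i^\circ$ is independent of $S_i$ and has invertible covariance $\Gamma_i$. The squared canonical correlations between $S_i$ and $T_i$ are the eigenvalues of $K(I+K)^{-1}$, where $K=A_i^\top\Gamma_i^{-1}A_i$. Hence
\begin{equation}\label{eq:rho}
\|A_i^\top\Gamma_i^{-1}A_i\|_{\rm op}=\rho_i^2.
\end{equation}

\begin{lemma}\label{lem:foc}
Each $\Phi_i$ is finite and smooth on $\R\times\R^{d_i}$. Almost surely,
\[
\E[R\mid S_i]=X_iQ_i,\qquad \pi_i=X_i^2Q_i,\qquad Q_i\ge0.
\]
Moreover $\E Q_i=\lambda$, and $Q_i=\lambda$ almost surely if $\Delta=0$.
\end{lemma}

\begin{proof}
Take any $s$ with $\E[P^2\mid S_i=s]<\infty$; almost every $s$ qualifies. Let $e_U$ be the coordinate vector of $U$ in $T_i$. In the price term of $\Phi_i$, raising the order by $y$ and the signal by $h$ amounts to translating $T_i$ by $z=ye_U+A_ih$. The Gaussian translation formula gives
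\[
\Phi_i(x_i(s)+y,s+h)=\E[V\mid S_i=s+h]-\E\big[P\,e^{z\cdot\Gamma_i^{-1}T_i^\circ-\frac12z\cdot\Gamma_i^{-1}z}\,\big|\,S_i=s\big].
\]
By Cauchy--Schwarz this is finite and smooth in $(y,h)$.

Differentiating in $y$ gives $Q_i=\E[P\zeta\mid S_i]$, where $\zeta=e_U\cdot\Gamma_i^{-1}T_i^\circ$. The variable $\zeta$ is linear in $Z$ and independent of every signal, and $\E[\zeta U]=1$. Both statements about $\lambda$ now follow from \eqref{eq:decomp}.

The first-order condition for the order is $\Phi_i(x_i(s),s)=x_i(s)Q_i(s)$, which gives the two identities. Since the order $0$ is available, $\pi_i\ge0$, so $Q_i\ge0$ where $X_i\ne0$. Where $X_i=0$, the inequality $Q_i\ge0$ is the second-order condition.
\end{proof}

\begin{lemma}\label{lem:identity}
We have $\sum_{i\ge1}\E\pi_i=-\E[RU]$ and
\begin{equation}\label{eq:identity}
\Delta=\sum_{i=1}^N\big(m_i\cdot\alpha_i-\lambda\E\pi_i\big)\le\sum_{i=1}^N\Big(\frac{|k_i|^2}{4}-\lambda\E\pi_i\Big).
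\end{equation}
\end{lemma}

\begin{proof}
We have $\E[R\mid Y,S_0]=0$, and $RY$ is integrable by Definition~\ref{def:eq}(i). Hence $\E[RY]=0$, which is the first claim. Likewise $\E[RS_0]=0$ and $\E[RP]=0$.

Since $R+\tP$ is linear in $Z$, we have $\E[R\tP]=-\Delta$. Substituting \eqref{eq:decomp} into $\E[RP]=0$ gives
\[
\Delta=\lambda\E[RU]+\sum_{i\ge1}m_i\cdot\alpha_i.
\]
Finally, $m_i\cdot\alpha_i\le|m_i+\alpha_i|^2/4$.
\end{proof}

The next lemma describes the gain of a trader who keeps her order fixed while her signal changes. Let $H_j$ be the orthonormal Hermite polynomials for $N(0,1)$.

\begin{lemma}\label{lem:expansion}
Let $e\in\R^{d_i}$ be a unit vector. Put $\xi=(A_ie)\cdot\Gamma_i^{-1}T_i^\circ$ and $\rho^2=\Var(\xi)$, so that $\rho\le\rho_i$. For $j\ge1$ set
\[
c_j(s)=-\E[\tP H_j(\xi/\rho)\mid S_i=s],
\]
with $c_j=0$ if $\rho=0$. Then $\E c_1=0$ and, for a.e.\ $s$ and all $t\in\R$,
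\begin{equation}\label{eq:expansion}
\Phi_i(x_i(s),s+te)-\Phi_i(x_i(s),s)=t\,k_i\cdot e+\sum_{j\ge1}c_j(s)\frac{(\rho t)^j}{\sqrt{j!}}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\rho$ is \eqref{eq:rho}, and $\E c_1=0$ because $\xi$ is linear in $Z$. For a linear function $f$ of $Z$, let $\partial_if$ denote its vector of coefficients on $S_i$. Put
\[
L_t=e^{t\xi-t^2\rho^2/2}=\sum_{j\ge0}\frac{(\rho t)^j}{\sqrt{j!}}H_j(\xi/\rho).
\]
By the translation formula, the left side of \eqref{eq:expansion} equals
\[
t\,e\cdot\partial_iV+\E[R(L_t-1)\mid S_i=s].
\]
Write $R=\ell-\tP$ with $\ell$ linear. The term $-\tP$ contributes the series in \eqref{eq:expansion}. The term $\ell$ contributes $t\,\E[\ell\xi]$. Substituting $T_i=A_iS_i+T_i^\circ$ into $\ell$ shows that $\E[\ell\xi]=e\cdot(m_i-\partial_i\ell)$. Since $\partial_iV-\partial_i\ell=\alpha_i$, the linear terms add up to $t\,k_i\cdot e$.
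\end{proof}

\subsection{A transport inequality for one trader}

In this subsection $S\sim N(0,1)$ has density $\varphi$, and functions are evaluated at $S$ inside expectations. For $L\in(0,\infty]$ put $J=(-L,L)$ and $W=(1-\varphi(L)/\varphi)_+$, where $\varphi(\infty)=0$. If $g$ is nondecreasing and square integrable on $J$, Fubini's theorem gives
\begin{equation}\label{eq:ibp}
\E[Sg;\,S\in J]=\int_J(\varphi-\varphi(L))\,dg\ \ge\ \E[Wg';\,S\in J].
\end{equation}

\begin{prop}\label{prop:transport}
Let $\Phi:\R^2\to\R$ be smooth and let $\pi(s)=\sup_x x\Phi(x,s)$. Let $x(\cdot),a,b$ be measurable functions, with $b\ge0$ and $\E[a^2+b^2]<\infty$. Suppose that, for all $s$ in a set $E$ of full measure, the supremum is attained at $x(s)$, that $\partial_s\Phi(x(s),s)=1+a(s)$, and that
\begin{equation}\label{eq:hyp}
\big|\Phi(x(s),s+t)-\Phi(x(s),s)-(1+a(s))t\big|\le0.55\,b(s)\,|t|\qquad\text{for }|t|\le1.
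\end{equation}
Then, with $Q(s)=-\partial_x\Phi(x(s),s)$,
\[
\E\pi+\tfrac14\E Q\ \ge\ \tfrac12+\tfrac12\E a-2\,\E[a^2+b^2].
\]
\end{prop}

\begin{proof}
As in Lemma~\ref{lem:foc}, we have $Q\ge0$ and $\pi=x^2Q$ on $E$. We may assume that $\E\pi<\infty$.

\emph{Step 1: good points.} Let $G_0=\{s\in E:1+a(s)>0.55\,b(s)\}$. For $s\in G_0$ and $0<|t|\le1$, the difference $\Phi(x(s),s+t)-\Phi(x(s),s)$ has the sign of $t$. The order $x(s)$ remains available at $s+t$. Therefore, for $s\in G_0$,
\begin{equation}\label{eq:persist}
\begin{aligned}
x(s)>0&\ \Longrightarrow\ \pi>\pi(s)\ \text{ on }(s,s+1],\\
x(s)<0&\ \Longrightarrow\ \pi>\pi(s)\ \text{ on }[s-1,s).
\end{aligned}
\end{equation}
If $s\in G_0$ and $x(s)=0$, then $\Phi(0,s)=0$. In that case $\Phi(0,s+t)\neq0$ for $0<|t|\le1$, and so $\pi(s+t)>0$.

It follows that each zero of $\pi$ in $G_0$ is isolated, on at least one side, from the other zeros. There are only countably many such points. Remove them from $G_0$ to obtain $G$. On $G$ we have $x\ne0$ and $Q>0$. Split $G=G_+\cup G_-$ according to the sign of $x$.

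\emph{Step 2: an interval without long gaps.} Call an open interval of length one a \emph{gap} if it misses $G$. The centers of gaps form a closed set. If there is no gap, let $L=\infty$. Otherwise choose a gap $I$ whose center $c$ is nearest to $0$, and let $L=|c|+\frac12$. Then $I$ is $(L-1,L)$ or its reflection, and $I\subset J=(-L,L)$. In either case, every open unit interval with closure in $J$ meets $G$.

We claim that, for each $s\in G_+\cap J$,
\begin{equation}\label{eq:chain}
\pi>\pi(s)\ \text{ on }(s,L),\qquad G\cap(s,L)\subset G_+.
\end{equation}
Both conclusions hold on $(s,s+1]$ by \eqref{eq:persist}, since a point $s'\in G_-$ there would give both $\pi(s')>\pi(s)$ and $\pi(s)>\pi(s')$. Let $u\ge s+1$ be the supremum of the numbers $u'$ such that they hold on $(s,u')$. If $u<L$, there is a point $g\in G\cap(u-1,u)$. Then $g\in G_+$ and $\pi(g)>\pi(s)$. Applying the first observation at $g$ extends both conclusions up to $g+1>u$, a contradiction. This proves \eqref{eq:chain}. The mirror statement holds for $G_-$.

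\emph{Step 3: the monotone map.} With $\sup\emptyset=0$, define on $J$
\[
\omega(s)=\sup\big\{\sqrt{\pi(g)}:g\in G_+\cap J,\ g\le s\big\}-\sup\big\{\sqrt{\pi(g)}:g\in G_-\cap J,\ g\ge s\big\}.
\]
By \eqref{eq:chain} and its mirror image, at most one of the two sets is nonempty. They also show that $\omega$ is finite and nondecreasing, that $\omega^2\le\pi$ on $J$, and that $\omega=\pm\sqrt\pi$ on $G_\pm\cap J$.

At almost every $g\in G_+\cap J$, the map $\omega$ is differentiable and $g$ is a limit from the right of points $s\in G_+$. Along such points $\omega(s)^2\ge x(g)\Phi(x(g),s)$, with equality at $s=g$. Hence
\[
\omega'(g)\ge\frac{|x(g)|\,(1+a(g))}{2\sqrt{\pi(g)}}=\frac{1+a(g)}{2\sqrt{Q(g)}}.
\]
Approaching from the left gives the same bound a.e.\ on $G_-\cap J$.

Let
\[
\delta:=\E[1-W]=\E[S^2;S\notin J]=2L\varphi(L)+2\Prob(S>L),
\]
which is $0$ if $L=\infty$. On $J$ we have $\pi\ge\omega^2\ge s\omega-s^2/4$. So \eqref{eq:ibp} yields
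\[
\E\pi\ge\E\Big[\frac{W(1+a)}{2\sqrt Q};\,G\Big]-\frac{1-\delta}{4}.
\]
The arithmetic--geometric mean inequality gives $y/(2\sqrt Q)+Q/4\ge\frac34y^{2/3}$ for $y\ge0$. With $B:=2(a^2+b^2)-a/2$, we conclude that
\begin{equation}\label{eq:Psi}
\E\pi+\tfrac14\E Q+\E B\ \ge\ \E\Psi-\frac{1-\delta}4,\qquad \Psi:=\tfrac34\big(W(1+a)\big)^{2/3}\mathbf 1_G+B.
\end{equation}
It remains to show that the right side of the inequality is at least $\frac12$.

\emph{Step 4: pointwise bounds.} For $a\ge-1$ we have $(1+a)^{2/3}\ge1+\frac23a-\frac13a^2$; with $z=(1+a)^{1/3}$, this follows from $z^4+3\ge4z$. Also $W^{2/3}\ge W$. Hence, on $G$,
\begin{align*}
\Psi&\ge\tfrac34W-\tfrac12(1-W)a+\tfrac74a^2\\
&\ge\tfrac34W-\tfrac1{28}(1-W)^2\ \ge\ \tfrac34-\tfrac45(1-W).
\end{align*}
Almost everywhere outside $G$, the number $u=1+a$ satisfies $u\le0.55\,b$. If $u\le0$, then $B\ge2.5$. Otherwise
\[
B\ge2.5-4.5\,u+\Big(2+\frac2{0.55^2}\Big)u^2\ge2.5-4.5\,u+8.6\,u^2\ge1.9.
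\]
Together these give, almost everywhere,
\[
\Psi\ge\tfrac34-0.8(1-W)+\big(1.15+0.8(1-W)\big)\mathbf 1_{G^c}.
\]
If $L=\infty$, then $W=1$ and $\delta=0$, and the proof is complete.

\emph{Step 5: the cost of a gap.} Let $L<\infty$. We have $I\subset G^c$ and $\E[1-W;S\in I]=\varphi(L)$. So the right side of \eqref{eq:Psi} is at least
\begin{equation}\label{eq:gap}
\tfrac12-0.55\,\delta+1.15\,\Prob(S\in I)+0.8\,\varphi(L).
\end{equation}
By Jensen's inequality and the tangent bound $e^y\ge2(1+y-\log2)$,
\[
\frac{\Prob(S\in I)}{\varphi(L)}=\int_0^1e^{Lt-t^2/2}\,dt\ge e^{L/2-1/6}\ge L+0.28.
\]
The ratio $\Prob(S>L)/\varphi(L)$ decreases in $L$ and is below $0.9$ at $L=\frac12$. Since $L\ge\frac12$, we get $\delta\le(2L+1.8)\varphi(L)$. Therefore \eqref{eq:gap} is at least
\[
\tfrac12+\varphi(L)\big[-1.1L-0.99+1.15(L+0.28)+0.8\big]\ge\tfrac12. \qedhere
\]
\end{proof}

\begin{remark}[Transport interpretation]
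When $a=b=0$, the function $\omega$ is the optimal transport map from $N(0,1)$ to the law of $\mathrm{sign}(x)\sqrt\pi$. The term $\E(\omega-S/2)^2$ discarded in Step 3 is then the squared $2$-Wasserstein distance between that law and $N(0,\frac14)$, which is its value in the linear equilibrium.
\end{remark}

\subsection{Equilibria with a linear price}

\begin{lemma}\label{lem:rigidity}
If $\Delta=0$, then $\lambda>0$, $X_i=\alpha_i\cdot S_i/\lambda$ for $i\ge1$, and $P=\lambda Y+\alpha_0\cdot S_0$.
\end{lemma}

\begin{proof}
The vector $(Y,S_0,\dots,S_N)$ has a positive density. So \eqref{eq:decomp} with $\tP=0$ says that, for Lebesgue-almost every $(y,s_0,\dots,s_N)$,
\[
p(y,s_0)-\lambda y-\alpha_0\cdot s_0=\sum_{i\ge1}\big(\alpha_i\cdot s_i-\lambda x_i(s_i)\big).
\]
The left side and the $N$ summands depend on disjoint sets of variables, so each of them is a.e.\ constant. By Lemma~\ref{lem:foc}, $\lambda\ge0$ and $\E[R\mid S_i]=\lambda X_i$.

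If $\lambda=0$, then $\alpha_i=0$ for all $i\ge1$. Hence $P=\E[V\mid S_0]$ and $\E[V-P\mid S_i]=0$ for all $i\ge1$, contrary to Assumption~\ref{as:nondeg}. So $\lambda>0$. Now $\E X_i=\E R/\lambda=0$, and all the constants vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:conclusion}

By Lemma~\ref{lem:rigidity} and Proposition~\ref{prop:linear} in the appendix, it suffices to prove that $\Delta=0$. If $\lambda=0$, Lemma~\ref{lem:foc} gives $Q_i=0$ and hence $m_i=0$ for all $i$, and \eqref{eq:identity} gives $\Delta=0$. So assume $\lambda>0$.

For each group $\mathcal G$ in Assumption~\ref{as:corr}, let $\Delta_{\mathcal G}=\E\big[\E[\tP\mid\mathcal G]^2\big]$. These conditional expectations are centered and independent, hence orthogonal, so $\sum_{\mathcal G}\Delta_{\mathcal G}\le\Delta$. We will show that
\begin{equation}\label{eq:pertrader}
\frac{|k_i|^2}{4}-\lambda\E\pi_i\le2\rho_i^2\Delta_{\mathcal G}\qquad\text{whenever }S_i\in\mathcal G.
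\end{equation}

This is clear if $k_i=0$. Otherwise apply Lemma~\ref{lem:expansion} with $e=k_i/|k_i|$, and put
\[
a=\frac{\rho\,c_1}{|k_i|},\qquad b=\frac{\rho}{|k_i|}\Big(\sum_{j\ge2}c_j^2\Big)^{1/2}.
\]
The variable $\xi$ is independent of $S_i$. Since the groups are independent, it is a function of the variables in $\mathcal G$. Bessel's inequality, applied conditionally on $S_i$, gives
\begin{equation}\label{eq:bessel}
\E a=0,\qquad \E[a^2+b^2]\le\frac{\rho_i^2\Delta_{\mathcal G}}{|k_i|^2}.
\end{equation}

Write $S_i=Se+S^\perp$, where $S\sim N(0,1)$ is independent of $S^\perp$. Fix a value $s^\perp$ of $S^\perp$ and define
\[
\Phi(x,s)=\frac1{|k_i|}\,\Phi_i\Big(\frac{|k_i|}{\lambda}x,\ se+s^\perp\Big).
\]
For a.e.\ $s^\perp$ and a.e.\ $s$, the order $\lambda x_i(se+s^\perp)/|k_i|$ is optimal for $\Phi$. The associated profit is $\pi=\lambda\pi_i/|k_i|^2$, and the price impact is $Q=Q_i/\lambda$.

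By \eqref{eq:expansion}, $\partial_s\Phi=1+a$ at this order. By Cauchy--Schwarz, for $|t|\le1$ the left side of \eqref{eq:hyp} is at most
\[
b\,|t|\Big(\sum_{j\ge2}\frac{(\rho t)^{2j-2}}{j!}\Big)^{1/2}\le b\,|t|\,(2\sqrt{\mathrm e}-3)^{1/2}\le0.55\,b\,|t|.
\]
Here we used $\rho^2\le\rho_i^2<\frac12$, and $\mathrm e=\exp(1)$. So Proposition~\ref{prop:transport} applies for a.e.\ $s^\perp$. Average its conclusion over $S^\perp$, using $\E Q_i=\lambda$ and \eqref{eq:bessel}:
\[
\frac{\lambda\E\pi_i}{|k_i|^2}+\frac14\ge\frac12-\frac{2\rho_i^2\Delta_{\mathcal G}}{|k_i|^2}.
\]
This is \eqref{eq:pertrader}.

Summing \eqref{eq:pertrader} over $i$ and using \eqref{eq:identity}, we obtain
\[
\Delta\le\sum_{\mathcal G}\Big(2\sum_{i\ge1:\,S_i\in\mathcal G}\rho_i^2\Big)\Delta_{\mathcal G}\le\Big(\max_{\mathcal G}\ 2\sum_{i\ge1:\,S_i\in\mathcal G}\rho_i^2\Big)\Delta.
\]
The last factor is less than one by Assumption~\ref{as:corr}, and $\Delta$ is finite. Hence $\Delta=0$. \qed

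\section{Proof of the result of Section~\ref{sec:noise}}\label{sec:proofs2}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Fix an equilibrium, keep the notation of Section~\ref{sec:proofs1}, and drop the index $1$ from $X_1,Q_1,\pi_1$. We can write
\[
V=\sigma v,\qquad U=\tau u+\tau_0u_0,
\]
where $v,u,u_0$ are independent standard normal variables. Here $v$ and $u$ are orthonormal coordinates of $S_1$, and $u_0$ is independent of $S_1$. Assumption~\ref{as:nondeg} gives $\sigma,\tau_0>0$. If $\tau=0$, omit all terms involving $u$.

With $F(y)=\E\,p(y+\tau_0u_0)$, the expected profit is
\[
\pi=\sup_x\,x\big(\sigma v-F(x+\tau u)\big)=\sup_y\,(y-\tau u)\big(\sigma v-F(y)\big).
\]
The first expression shows that $\pi$ is convex in $v$, with subgradient $\sigma X$. The second shows that it is convex in $u$, with subgradient $-\tau\E[R\mid S_1]=-\tau XQ$. If $\pi=0$, the order $0$ is optimal and $\sigma v=F(\tau u)$. This event is null, so $X\neq0$ and $Q>0$ almost surely.

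If $f\ge0$ is convex, with $f>0$ and $f'\ne0$ almost everywhere, then $\mathrm{sign}(f')\sqrt f$ agrees a.e.\ with a nondecreasing function, whose derivative is $|f'|/(2\sqrt f)$ a.e. Apply this in each of the two variables, with the other coordinates of $S_1$ held fixed. The function $\omega=X\sqrt Q$ satisfies $\omega^2=\pi$. It increases in $v$ at rate $\sigma/(2\sqrt Q)$ and decreases in $u$ at rate $\tau\sqrt Q/2$. By \eqref{eq:ibp} with $L=\infty$,
\[
\E[v\omega]\ge\frac\sigma2\,\E[Q^{-1/2}],\qquad -\E[u\omega]\ge\frac\tau2\,\E[Q^{1/2}].
\]
Let $\beta=(\E\sqrt Q)^2$. Then $0<\beta\le\E Q=\lambda$, and $\E[Q^{-1/2}]\ge\beta^{-1/2}$ by Jensen's inequality. Bessel's inequality gives
\begin{equation}\label{eq:lower}
\E\pi\ge\frac{\sigma^2}{4\beta}+\frac{\tau^2\beta}{4}.
\end{equation}

Now put $U'=\frac12(U+\tau_0u_0)$, which has variance $\theta^2=\tau^2/4+\tau_0^2$. Lemma~\ref{lem:identity} gives $\E[UP]=\E\pi$, since $U$ is independent of $V$. Also $\E[\tau_0u_0P]=\lambda\tau_0^2$ by \eqref{eq:decomp}. Using \eqref{eq:lower},
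\[
2\,\E\big[U'(P-\tfrac12V)\big]=\E\pi+\lambda\tau_0^2\ge\frac{\sigma^2}{4\beta}+\beta\theta^2\ge\sigma\theta.
\]
On the other hand, $\E[P(V-P)]=0$ implies $\E[(P-\frac12V)^2]=\sigma^2/4$. So equality holds in the Cauchy--Schwarz inequality, and
\[
P=\frac V2+\frac{\sigma}{2\theta}\,U'.
\]
Thus $\Delta=0$ and $\lambda=\sigma/(2\theta)$. Lemma~\ref{lem:rigidity} gives $P=\lambda Y$, and solving for $X=Y-U$ gives the stated strategy. Existence follows from Proposition~\ref{prop:linear}.
\end{proof}

\section{Discussion and future work}\label{sec:discussion}

We have excluded nonlinear equilibria for any number of independently or moderately correlated informed traders, and for one insider with an imperfect signal about the noise. In both cases the linear equilibrium used in the literature is the only possible outcome.

Three questions remain. First, we have no reason to think that the constant $\frac12$ in Assumption~\ref{as:corr} is sharp, and we do not know whether any bound of this kind is necessary. Second, traders with identical signals, as in \cite{HS}, are outside our framework. For them $\rho_i$ is infinite, and the profit of one trader can jump with the common signal, so Step~1 of Proposition~\ref{prop:transport} is unavailable. Third, we have considered only one round of trading. With several rounds, an order also affects later profits, and the relation $\pi_i=X_i^2Q_i$ would need a replacement.

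\appendix

\section{The linear equilibrium}\label{app:linear}

The following result is due to \cite{LOP}. We include a proof for completeness, with the normalization $\Cov(S_i)=I$.

\begin{prop}\label{prop:linear}
Under Assumption~\ref{as:nondeg} there is exactly one equilibrium of the form $X_i=\alpha_i\cdot S_i/\lambda$, $P=\lambda Y+\alpha_0\cdot S_0$ with $\lambda>0$.
\end{prop}

\begin{proof}
Let $S=(S_0,\dots,S_N)$ and $\alpha=(\alpha_0,\dots,\alpha_N)$. Let $D$ be the coordinate projection that sets $\alpha_0$ to zero. Put $C=\Cov(S)$, $f=\Cov(S,V)$ and $g=\Cov(S,U)$. For a profile of the stated form, $R=V-\lambda U-\alpha\cdot S$.

Each trader has a strictly concave quadratic objective, and her order is optimal exactly when $\E[RS_i]=\alpha_i$. By joint normality, the price is the posterior mean exactly when $\E[RS_0]=0$ and $\E[RY]=0$. These conditions are equivalent to
\[
(C+D)\alpha=f-\lambda g,\qquad \lambda\big(\Cov(V,U)-\lambda\Var(U)-g\cdot\alpha\big)+|D\alpha|^2=0.
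\]
The first equation determines $\alpha$ as an affine function of $\lambda$, and the second then becomes a quadratic equation in $\lambda$. With $z=(C+D)^{-1}g$, its leading coefficient is
\[
-\Var(U)+g\cdot z+|Dz|^2=-\Var(U-z\cdot S)<0.
\]
Its constant term is $|Dw|^2$, where $w=(C+D)^{-1}f$. If $Dw=0$, then $Cw=f$ and $\E[V\mid S]=w_0\cdot S_0$, contrary to Assumption~\ref{as:nondeg}. So the constant term is positive, and the equation has exactly one positive root.
\end{proof}

\end{document}
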